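\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eb{\varepsilon}
\def\Dt{\partial_t}
\def\sgn{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Cahn--Hilliard equation in a cylinder]
{A short proof of well-posedness for infinite energy solutions of the
Cahn--Hilliard equation in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eden, Kalantarov and Zelik on
well-posedness and dissipativity of the Cahn--Hilliard equation in uniformly
local spaces on a three-dimensional cylinder. Uniqueness is obtained by letting
the weight in the $H^{-1}$-estimate tend to a constant. This needs no upper
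bound on the nonlinearity, so it also covers the logarithmic potential, which
their paper left open. Their Lipschitz estimates for regular and for strongly
singular potentials follow from one differential inequality with a
time-dependent weight. As an application, the global attractor is shown to
exist for all the potentials considered.
\end{abstract}

\maketitle

\section{Introduction}
We consider the Cahn--Hilliard problem
\begin{equation}\label{ch}
\begin{cases}
\Dt u=\Delta\mu,\qquad \mu=-\Delta u+f(u)+g,\\
u|_{\partial\Omega}=\mu|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0
\end{cases}
\end{equation}
in $\Omega=\R\times\omega$, where $\omega\subset\R^2$ is bounded and smooth.
The data need not decay along the axis, so the energy is in general infinite.

In a bounded domain the theory of this model of phase separation \cite{CH}
rests on two facts: the energy decreases, and the $H^{-1}$-distance between two
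solutions grows at most exponentially. The second fact uses only a lower bound
for $f'$, which is why singular potentials are admissible, see \cite{MZ1} and
its references.

For solutions without decay one has to insert a weight $\phi(x_1)$, see
\cite{EZ,MZ}. The $H^{-1}$-estimate then acquires the flux term
\begin{equation}\label{flux}
(\mu_1-\mu_2,\phi'\partial_1v),\qquad v=(-\Delta)^{-1}(u_1-u_2),
\end{equation}
which contains $f(u_1)-f(u_2)$ and has no sign. After the work of Bonfoh
\cite{Bo} on the viscous equation, Eden, Kalantarov and Zelik \cite{EKZ}
established existence and dissipativity for \eqref{ch} in uniformly local
spaces. They also proved uniqueness and Lipschitz dependence in $H^{-1}$ for
two classes of nonlinearities: regular ones with $|f'|\le C_1F+C_2$, where
$F'=f$, and singular ones such as $u(1-u^2)^{-\gamma}-Ku$ with $\gamma\ge5/3$.
These are Theorems 2.2, 3.1 and 3.4 of \cite{EKZ}, in the numbering of the
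arXiv version. The singular case needs mixed space-time estimates on each unit
piece of the cylinder, followed by a convolution argument with two weights.
Uniqueness for
\begin{equation}\label{log}
f(u)=\log\frac{1+u}{1-u}-Ku
\end{equation}
remained open. Pennant and Zelik \cite{PZ} later treated the equation in
$\R^3$, again with $\gamma\ge5/3$ and without \eqref{log}. We know of no later
proof of uniqueness for \eqref{log} in the cylinder.

Our aim is to prove these three theorems in full by a simpler route. There are
two observations.

First, uniqueness does not require comparing $f(u_1)-f(u_2)$ with $u_1-u_2$ from
above. If $|\phi'|\le\eb\phi$, the flux \eqref{flux} costs
$\eb^2\int\phi|\mu_1-\mu_2|^2$. By the definition of a solution, the time
integral of this is at most $C\eb^2\int\phi=O(\eb)$. So we may just let
$\eb\to0$. This works for every potential, including \eqref{log}.

Second, for the Lipschitz estimate we multiply the weight by
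$e^{-\delta\Lambda(t,x_1)}$, where $\Lambda$ is the time integral of the local
Gronwall coefficient. This gains a term of order $\delta$ and costs a term of
order $\delta^2$. One differential inequality then handles both classes, and
neither mixed-norm interpolation nor convolution of weights is needed.

Both devices have precedents. That a flux can be neglected when the volume grows
slowly is familiar from Liouville theorems, and underlies the work of Gallay
and Slijep\v cevi\'c \cite{GS} on extended dissipative systems. A uniqueness
proof by flattening the weight, for bounded solutions of the one-dimensional
cubic Schr\"odinger equation, is in \cite[Lemma 38]{KWXZ}. The bounded factor
$e^{-\delta\Lambda}$ is modelled on Alinhac's ghost weight \cite{Al}, and
time-dependent weights of another kind are used for dissipativity in \cite{PZ}.
The energy computation in Section~\ref{s2}, the testing by $f(u)^5$ and the
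exponents in the Lipschitz estimate are those of \cite{EKZ}. We prove all of
this here and use no result of that paper.

Section~\ref{s2} contains the setting, the dissipative estimate and the
construction of solutions. Section~\ref{s3} contains the new arguments and
completes the proof of well-posedness. Section~\ref{s4} is an application to
attractors.

\section{The dissipative estimate and existence}\label{s2}
Put $\Omega_k=(k,k+1)\times\omega$ for $k\in\Z$. The uniformly local norms are
$\|z\|_{L^p_b}=\sup_k\|z\|_{L^p(\Omega_k)}$, and likewise for $H^j_b$. In
$L^2_b(\R_+\times\Omega)$ the supremum is also taken over unit time intervals.
The subscript $loc$ refers to bounded subcylinders, and $(\cdot,\cdot)$ is the
integral of the product over $\Omega$.

A \emph{weight of rate} $\eta\le1$ is a positive integrable function
$\rho\in C^2(\R)$ of $x_1$ with $|\rho'|,|\rho''|\le\eta\rho$. It varies by at
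most a factor $e$ on each $\Omega_k$. We write $\|z\|_\rho^2=(\rho,|z|^2)$ and
define $L^1_\rho$, $L^2_\rho$, $H^j_\rho$ accordingly. For $\eb\le1/2$ and
$s\in\R$ the weight
$$
\phi=\phi_{\eb,s}(x_1)=e^{-\eb\sqrt{1+(x_1-s)^2}}
$$
has rate $2\eb$ and satisfies $|\phi'|\le\eb\phi$. Summation over $k$ gives
\begin{equation}\label{ul}
C^{-1}\|z\|^2_{L^2_b}\le\sup_s\|z\|^2_{\phi_{\eb,s}}
\le C\eb^{-1}\|z\|^2_{L^2_b},
\end{equation}
and the same for $L^1$-norms and for norms over a unit time interval.

Let $y,z\in H^1_\rho$ vanish on $\partial\Omega$. The Poincar\'e inequality in
$\omega$ gives $\|z\|_\rho\le C\|\nabla z\|_\rho$. Hence there is
$\eta_0=\eta_0(\omega)>0$ such that, for weights of rate $\eta_0$,
\begin{equation}\label{form}
(\nabla z,\nabla(\rho z))\ge\tfrac34\|\nabla z\|^2_\rho,\qquad
|(\nabla y,\nabla(\rho z))|\le2\|\nabla y\|_\rho\|\nabla z\|_\rho .
\end{equation}
From now on all weights have rate at most $\eta_0$. The first inequality,
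together with the local $H^2$-estimate for the Laplacian summed over $k$, yields
\begin{equation}\label{lin}
\|z\|_{H^2_\rho}\le C\|\Delta z\|_\rho,\qquad C=C(\omega).
\end{equation}
By truncating the right-hand side we see that, for $w\in L^2_b$, the Dirichlet
problem $-\Delta v=w$ has a unique solution $v=(-\Delta)^{-1}w$ in $H^1_b$, and
that $v\in H^2_b$. By \eqref{form}, the norm
$$
\|w\|_{H^{-1}_\rho}=\sup\{(w,\rho y):\ y|_{\partial\Omega}=0,\
\|\nabla y\|_\rho\le1\}
$$
lies between $\frac34\|\nabla v\|_\rho$ and $2\|\nabla v\|_\rho$. Similarly
$\|w\|_{H^{-1}_b}$ is equivalent to $\|\nabla v\|_{L^2_b}$. Note also that
$\partial_1$ is tangential, so it preserves the Dirichlet condition.

Let $I=\R$ (the regular case) or $I=(-1,1)$ (the singular case). We assume
\begin{equation}\label{f}
\begin{cases}
f\in C^1(I),\quad f'(u)\ge-K,\quad f(u)\sgn u\ge-K,\\
f(u)\to\pm\infty\ \text{ as }u\to\pm1\quad\text{in the singular case}.
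\end{cases}
\end{equation}
This includes both the regular and the singular nonlinearities of \cite{EKZ}.
Moving the constant $f(0)$ into $g$ affects none of the hypotheses or
conclusions below, so we take $f(0)=0$. Set
$$
F(u)=\int_0^uf(r)\,dr,\qquad f_0(u)=f(u)+Ku,\qquad F_0(u)=F(u)+\tfrac K2u^2 .
$$
In the singular case $F$ is extended to $\pm1$ by its limits, and by $+\infty$
beyond. Then $f_0$ is nondecreasing, $F_0\ge0$ is convex, and on $I$
\begin{equation}\label{F}
-K|u|\le F(u)\le F_0(u)\le uf_0(u).
\end{equation}
The phase space $\Phi_b$ consists of all $u\in H^1_b$ with
$u|_{\partial\Omega}=0$ and
$$
\|u\|^2_{\Phi_b}:=\|u\|^2_{H^1_b}+\|F(u)\|_{L^1_b}<\infty .
$$

\begin{definition}\label{def}
A solution of \eqref{ch} is a function
$u\in L^\infty(\R_+,\Phi_b)\cap C([0,\infty),L^2_{loc})$, with values in $I$
almost everywhere, such that $f(u),\Delta u,\nabla\mu\in
L^2_b(\R_+\times\Omega)$, the equations hold in the sense of distributions, and
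the initial and boundary conditions are satisfied.
\end{definition}

\begin{theorem}\label{exist}
Let \eqref{f} hold, $g\in L^2_b$ and $u_0\in\Phi_b$. Then \eqref{ch} has a
solution such that, for all $T\ge0$,
\begin{multline}\label{dis}
\|u(T)\|^2_{\Phi_b}+\sup_k\int_T^{T+1}\Big(\|u\|^2_{H^2(\Omega_k)}
+\|f(u)\|^2_{L^2(\Omega_k)}+\|\nabla\mu\|^2_{L^2(\Omega_k)}\Big)dt\\
\le C\|u_0\|^2_{\Phi_b}e^{-\alpha T}+C(1+\|g\|^2_{L^2_b}),
\end{multline}
where $C,\alpha>0$ depend only on $f$ and $\omega$.
\end{theorem}

Fix $\chi\in C_0^\infty(-1,2)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac32]$. Let $P_n$ be the projection of $\R$ onto $[-r_n,r_n]$,
where $0<r_n\in I$ and $r_n\uparrow\sup I$. We need one elliptic estimate. The
case $p=6$ will be used only for Lipschitz continuity and in Section~\ref{s4}.

\begin{lemma}\label{ell}
Let $f_0$ be nondecreasing and locally Lipschitz on $I$, with $f_0(0)=0$. Let
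$u\in H^2_{loc}$ vanish on $\partial\Omega$ and satisfy
$-\Delta u+f_0(u)=h\in L^2_{loc}$. Then, for $p=2$ and $p=6$,
$$
\|f_0(u)\|_{L^p(\Omega_k)}\le
C\big\||h|+|\nabla u|\big\|_{L^p((k-1,k+2)\times\omega)},
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $y=f_0(P_nu)$ and $\chi_k=\chi(x_1-k)$. Multiply the equation by
$\chi_k^py^{p-1}$. Since $\nabla u\cdot\nabla y\ge0$ and
$f_0(u)y^{p-1}\ge y^p$, H\"older's inequality gives
$$
\|\chi_ky\|_{L^p}^p\le\big(\|\chi_kh\|_{L^p}+p\|\chi_k'\partial_1u\|_{L^p}\big)
\|\chi_ky\|_{L^p}^{p-1}.
$$
Divide by the last factor and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: approximation.} The function $f_n=f\circ P_n$ is Lipschitz on
$\R$ and satisfies the two inequalities of \eqref{f}. Its primitive satisfies
$F_n\le F_0$. Put $u_0^n=\chi(x_1/n)u_0$, so that
\begin{equation}\label{init}
-K|u_0|\le F_n(u_0^n)\le F_0(u_0).
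\end{equation}
Choose $g_n\in C_0^\infty(\Omega)$ with $g_n\to g$ in $L^2_{loc}$ and
$\|g_n\|_{L^2_b}\le\|g\|_{L^2_b}+1$.

Let $A$ be the Dirichlet Laplacian $-\Delta$ on $L^2(\Omega)$. By the spectral
theorem, for $u(0)\in L^2$ and $h\in L^2(0,T;L^2)$ the equation
$\Dt u+A^2u=-Ah$ has a unique solution in $C([0,T],L^2)\cap L^2(0,T;D(A))$, and
$$
\|u(t)\|^2_{L^2}\le\|u(0)\|^2_{L^2}+\int_0^t\|h\|^2_{L^2}\,d\tau .
$$
If $u(0)\in H^1_0$ and $h\in L^2(0,T;H^1_0)$, then also $u\in C([0,T],H^1_0)$
and $Au\in L^2(0,T;H^1_0)$. So Picard iteration with $h=f_n(u)+g_n$ gives a
global solution $u_n$ of \eqref{ch} with the data $f_n,g_n,u_0^n$. For this
solution $h\in L^2(0,T;H^1_0)$. Hence $Au_n$, $\partial_1u_n$ and $\mu_n$ belong
to $L^2(0,T;H^1_0)$, and $\Dt u_n\in L^2(0,T;H^{-1})$. This is the regularity
needed for the chain rule in the next step.

\emph{Step 2: the estimate.} We drop the index $n$. With $\phi=\phi_{\eb,s}$, put
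\begin{gather*}
E(u)=\big(\phi,\tfrac12|\nabla u|^2+F(u)+gu\big),\qquad
G=\big\|1+|g|\big\|_\phi^2,\\
D=\|\nabla\mu\|^2_\phi+\|u\|^2_{H^2_\phi}+\|f(u)\|^2_\phi .
\end{gather*}
Multiplying the formula for $\mu$ by $\phi u$ gives
$\frac34\|\nabla u\|_\phi^2\le\big\||\mu|+|g|+K\big\|_\phi\|u\|_\phi$. This
bounds $\|u\|_{H^1_\phi}$. Then Lemma~\ref{ell}, with $p=2$ and $h=\mu-g+Ku$,
bounds $\|f(u)\|_\phi$, and \eqref{lin} bounds $\|u\|_{H^2_\phi}$. Thus
\begin{equation}\label{D}
D\le C(\|\nabla\mu\|^2_\phi+G),
\end{equation}
with $C$ independent of $\eb$, $s$ and $n$. Next,
\begin{align*}
\frac{d}{dt}E(u)&=\langle\Dt u,\phi\mu-\phi'\partial_1u\rangle
=-(\nabla\mu,\nabla(\phi\mu))+(\nabla\mu,\nabla(\phi'\partial_1u))\\
&\le-\tfrac34\|\nabla\mu\|^2_\phi+C\eb D.
\end{align*}
We fix $\eb$ so small that \eqref{D} implies
\begin{equation}\label{en}
\frac{d}{dt}E(u)+\tfrac12\|\nabla\mu\|^2_\phi\le CG .
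\end{equation}
By \eqref{F},
$$
\tfrac14\|\nabla u\|^2_\phi+\|F(u)\|_{L^1_\phi}-CG\le E(u)\le C(D+G).
$$
Therefore $\frac d{dt}E+\alpha(E+D)\le CG$ for some $\alpha>0$. Apply Gronwall's
lemma, integrate over $[T,T+1]$, and take the supremum over $s$. In view of
\eqref{ul} and \eqref{init}, this gives \eqref{dis} for $u_n,f_n,F_n$, with the
original $u_0$ and $g$ on the right and with constants independent of $n$.

\emph{Step 3: the limit.} On each bounded subcylinder $u_n$ is bounded in
$L^\infty(0,T;H^1)$, and $\Dt u_n=\Delta\mu_n$ is bounded in $L^2(0,T;H^{-1})$.
By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence converges to some $u$
in $C([0,T],L^2_{loc})$ for every $T$, and almost everywhere. Where $u\notin I$
we have $|f_n(u_n)|\to\infty$, so this set is null by Fatou's lemma. Hence
$f_n(u_n)\to f(u)$ and $F_n(u_n)\to F(u)$ almost everywhere. The first
convergence also holds weakly in $L^2_{loc}$, and $\mu_n\to\mu$ weakly in
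$L^2(0,T;H^1_{loc})$. So $u$ solves \eqref{ch}. By lower semicontinuity it
satisfies \eqref{dis} for almost every $T$, and then, since
$u\in C([0,\infty),L^2_{loc})$, for every $T$.
\end{proof}

\section{Uniqueness and Lipschitz continuity}\label{s3}
Let $u_1,u_2$ be any two solutions in the sense of Definition~\ref{def}. Put
$$
w=u_1-u_2,\quad m=\mu_1-\mu_2,\quad v=(-\Delta)^{-1}w,\quad
l=\int_0^1f_0'(u_2+\kappa w)\,d\kappa\ge0 .
$$
We have $w(t)-w(\tau)=\Delta\int_\tau^tm$, and this integral lies in $H^1_b$ and
vanishes on $\partial\Omega$. Hence
\begin{equation}\label{dif}
\Dt v=-m,\qquad m=-\Delta w-Kw+lw ,
\end{equation}
and $v\in H^1(0,T;H^1_\phi)$ for every $\phi=\phi_{\eb,s}$. Both results of this
section come from the following inequality.

\begin{lemma}\label{key}
For almost every $t$ and every weight $\rho\le\phi$ of rate $\eta_0$,
\begin{equation}\label{basic}
2(\rho\nabla v,\Dt\nabla v)+\|\nabla w\|^2_\rho+2(\rho l,w^2)
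\le8K^2\|\nabla v\|^2_\rho+2(m,\rho'\partial_1v).
\end{equation}
\end{lemma}

\begin{proof}
For almost every $t$ we have $m\in H^1_\phi$ and $w\in H^2_\phi$. By
\eqref{dif},
$$
(\rho\nabla v,\Dt\nabla v)=(m,\operatorname{div}(\rho\nabla v))
=-(m,\rho w)+(m,\rho'\partial_1v).
$$
By \eqref{form}, $\|w\|_\rho^2=(\nabla v,\nabla(\rho w))
\le2\|\nabla v\|_\rho\|\nabla w\|_\rho$. Therefore
\begin{align*}
(m,\rho w)&\ge\tfrac34\|\nabla w\|^2_\rho
-2K\|\nabla v\|_\rho\|\nabla w\|_\rho+(\rho l,w^2)\\
&\ge\tfrac12\|\nabla w\|^2_\rho-4K^2\|\nabla v\|^2_\rho+(\rho l,w^2).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{uniq}
Let \eqref{f} hold and $g\in L^2_b$. Then for every $u_0\in\Phi_b$ the solution
of \eqref{ch} is unique. In particular, every solution satisfies \eqref{dis}.
\end{theorem}

\begin{proof}
Take $\rho=\phi=\phi_{\eb,s}$ in \eqref{basic} and use
$2(m,\phi'\partial_1v)\le\|\nabla v\|^2_\phi+\eb^2\|m\|^2_\phi$. By
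Definition~\ref{def}, $M:=\|m\|_{L^2_b(\R_+\times\Omega)}$ is finite, and by
\eqref{ul} we have $\int_0^t\|m\|_\phi^2\,d\tau\le C\eb^{-1}(1+t)M^2$.
Gronwall's lemma gives
\begin{equation}\label{stab}
\|\nabla v(t)\|^2_\phi\le e^{(8K^2+1)t}
\big(\|\nabla v(0)\|^2_\phi+C\eb(1+t)M^2\big).
\end{equation}
Let $v(0)=0$ and $\eb\downarrow0$. Then $\phi\uparrow1$, so $\nabla v(t)=0$ and
$w(t)=0$.
\end{proof}

\begin{remark}
Thus \eqref{ch} defines a dissipative semigroup $S(t)$ on $\Phi_b$ for every $f$
satisfying \eqref{f}. Take the supremum over $s$ in \eqref{stab} and choose
$\eb$ proportional to $\|\nabla v(0)\|_{L^2_b}$. This shows that, on bounded
subsets of $\Phi_b$, the map $S(t)$ is H\"older continuous in $H^{-1}_b$ with
exponent $1/2$. We do not claim Lipschitz continuity for \eqref{log}.
\end{remark}

For the Lipschitz estimate we assume one of the following conditions:
\begin{align}
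&I=\R,&&|f'(u)|\le C(1+u^2+|F(u)|);\tag{R}\label{R}\\
&I=(-1,1),&&|f'(u)|\le C(1+|f(u)|^{8/5}),\quad g\in L^6_b.\tag{S}\label{S}
\end{align}
They follow from the hypotheses of Theorems 3.1 and 3.4 of \cite{EKZ},
respectively. The further assumption made there, that $|f|$ is comparable to a
convex function, is not needed.

\begin{theorem}\label{lip}
Let \eqref{f} hold, $g\in L^2_b$, and assume \eqref{R} or \eqref{S}. For every
$R>0$ there are $C,L,\eb_0>0$ such that any two solutions with
$\|u_i(0)\|_{\Phi_b}\le R$ satisfy
\begin{equation}\label{lipest}
\|u_1(t)-u_2(t)\|_{H^{-1}_{\phi_{\eb,s}}}\le
Ce^{Lt}\|u_1(0)-u_2(0)\|_{H^{-1}_{\phi_{\eb,s}}}
\end{equation}
for all $t\ge0$, $s\in\R$ and $0<\eb\le\eb_0$. The same estimate holds in
$H^{-1}_b$. Under \eqref{R}, $\eb_0$ can be chosen independently of $R$.
\end{theorem}

\begin{proof}
The bound \eqref{dis} is uniform in time. So it suffices to treat $t\le1$ and
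iterate. The estimate in $H^{-1}_b$ then follows by taking the supremum over $s$.

\emph{Step 1: the local Gronwall coefficient.} Let $q=1$ under \eqref{R} and
$q=15/4$ under \eqref{S}. Put $\theta=3/(4q)$ and
$b_k(t)=\|l(t)\|_{L^q(\Omega_k)}^{1/(1-\theta)}$. The H\"older,
Gagliardo--Nirenberg and Young inequalities on $\Omega_k$ give
\begin{equation}\label{cell}
\int_{\Omega_k}lz^2\,dx\le
C\|l\|_{L^q}\|z\|_{H^2}^{2\theta}\|z\|_{L^2}^{2-2\theta}
\le C\big(\|z\|^2_{H^2(\Omega_k)}+b_k\|z\|^2_{L^2(\Omega_k)}\big).
\end{equation}
Moreover,
\begin{equation}\label{b}
\sup_k\int_0^1b_k(t)\,dt\le C_R .
\end{equation}
Indeed, under \eqref{R} the convexity of $u^2+F_0$ gives
$l\le C\sum_i(1+u_i^2+F_0(u_i))$, so $b_k$ is bounded by \eqref{dis}. Under
\eqref{S} the monotonicity of $f_0$ gives $l\le C\sum_i(1+|f_0(u_i)|)^{8/5}$.
Here $\theta=1/5$, so $b_k\le C\sum_i(1+\|f_0(u_i)\|^2_{L^6(\Omega_k)})$. Now
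\eqref{b} follows from Lemma~\ref{ell} with $p=6$ and $h=\mu_i-g+Ku_i$, the
embedding $H^1\subset L^6$, and \eqref{dis}.

\emph{Step 2: the weight.} With $\phi=\phi_{\eb,s}$, define
$$
a(t,x_1)=\sum_kb_k(t)\chi(x_1-k),\qquad \Lambda=\int_0^ta\,d\tau,\qquad
\rho=\phi e^{-\delta\Lambda}.
$$
By \eqref{b} there is $N=N(R)\ge1$ such that
$\Lambda,|\Lambda'|,|\Lambda''|\le N$ for $t\le1$, where primes denote
derivatives in $x_1$. Let $\eb\le\delta\le\eta_0/(6N)$. Then $\rho(t,\cdot)$ is
a weight of rate $\eta=6N\delta$, and
$$
e^{-1}\phi\le\rho\le\phi,\qquad \Dt\rho=-\delta a\rho .
$$
The function $a\rho|\nabla v|^2$ is integrable on $(0,1)\times\Omega$, by
\eqref{b} and because $\nabla v$ is bounded in $L^2_b$. Hence
\begin{equation}\label{prod}
\frac d{dt}\|\nabla v\|^2_\rho+\delta(\rho a,|\nabla v|^2)
=2(\rho\nabla v,\Dt\nabla v).
\end{equation}

\emph{Step 3: the flux.} The function $z=\partial_1v$ vanishes on
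$\partial\Omega$ and solves $-\Delta z=\partial_1w$. So
$\|z\|_{H^2_\rho}\le C\|\nabla w\|_\rho$ by \eqref{lin}. Since $a\ge b_k$ on
$\Omega_k$, summing \eqref{cell} with the factors $\rho(t,k)$ gives
$$
(\rho l,z^2)\le C\|\nabla w\|^2_\rho+C(\rho a,|\nabla v|^2).
$$
By \eqref{dif},
\begin{align*}
2(m,\rho'z)&=2(\nabla w,\nabla(\rho'z))-2K(w,\rho'z)+2(lw,\rho'z)\\
&\le C\eta\|\nabla w\|^2_\rho+2(\rho l,w^2)+\tfrac12\eta^2(\rho l,z^2).
\end{align*}
Inserting these two bounds and \eqref{prod} into \eqref{basic}, we obtain
\begin{equation}\label{final}
\frac d{dt}\|\nabla v\|^2_\rho+(1-C_*\eta)\|\nabla w\|^2_\rho
+(\delta-C_*\eta^2)(\rho a,|\nabla v|^2)\le8K^2\|\nabla v\|^2_\rho,
\end{equation}
where $C_*$ depends only on $\omega$ and $K$. As $\eta=6N\delta$, both
coefficients are nonnegative for a sufficiently small $\delta=\delta(R)$. Fix
this $\delta$. Then for $t\le1$ and $\eb\le\eb_0:=\delta$,
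$$
\|\nabla v(t)\|^2_\phi\le e^{1+8K^2}\|\nabla v(0)\|^2_\phi ,
$$
which proves \eqref{lipest}.

Under \eqref{R} we may instead take $\delta=1$ and the constant
$a=\sup_{k,t}b_k(t)$. Then $\rho=\phi e^{-at}$ has rate $\eta=2\eb$, and
\eqref{final} gives \eqref{lipest} with $\eb_0$ depending only on $\omega$
and $K$.
\end{proof}

\section{Attractors}\label{s4}
The proof of well-posedness and dissipativity is now complete. As an application
we recover Theorem 4.2 of \cite{EKZ} and extend its existence part to all $f$
satisfying \eqref{f}. For \eqref{log}, that paper constructs a trajectory
attractor. The compactness argument below is a form of the energy method
\cite{Ball}, and the regularity argument follows \cite{EKZ,MZ1}.

\begin{theorem}
Let \eqref{f} hold and $g\in L^2_b$. Then there is a set $\mathcal A$, bounded
in $\Phi_b$ and compact in $H^1_{loc}$, which is strictly invariant under $S(t)$
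and attracts the bounded subsets of $\Phi_b$ in $H^1_{loc}$. It consists of the
values at $t=0$ of the solutions that are defined and bounded in $\Phi_b$ for
all $t\in\R$. Under \eqref{R} or \eqref{S} it is bounded in $H^2_b$, and under
\eqref{S} we have $\sup_{u\in\mathcal A}\|u\|_{L^\infty}<1$.
\end{theorem}

\begin{proof}
Let $u^j(0)$ be bounded in $\Phi_b$ and converge to $u(0)$ in $L^2_{loc}$. We
claim that the solutions satisfy $u^j(t)\to u(t)$ in $H^1_{loc}$ for each $t>0$.

In \eqref{stab} let first $j\to\infty$ and then $\eb\to0$. Together with
\eqref{dis}, this shows that $u^j(t)\to u(t)$ in $L^2_{loc}$ and weakly in
$H^1_{loc}$. By \eqref{dif}, also $\mu^j\to\mu$ weakly in $L^2(0,t;H^1_\phi)$.
Now fix $\phi$ as in \eqref{en}. Every solution satisfies
$$
E(u(t))\le E(u(\tau))+C(t-\tau),\qquad 0\le\tau\le t .
$$
For $\tau=0$ this is the limit of \eqref{en}, since the initial energies
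converge by \eqref{init} and dominated convergence. By uniqueness we may start
at any $\tau$. Combining this inequality for $u^j$ with the convexity of
$E+\frac K2\|\cdot\|^2_\phi$, we get for almost every $\tau<t$
$$
E(u^j(t))\le E(u(t))+C(t-\tau)+(\phi\mu^j(\tau),u^j(\tau)-u(t))
+C\|u^j(\tau)-u(t)\|_\phi .
$$
Average over $\tau\in(t-h,t)$ and let $j\to\infty$. Since
$u(t)-u(\tau)=\Delta\int_\tau^t\mu$, the limit of the averaged third term is at
most $2\int_{t-h}^t\|\nabla\mu\|^2_\phi\,d\tau$, by \eqref{form}. Letting
$h\to0$ gives $\limsup_jE(u^j(t))\le E(u(t))$. By Fatou's lemma for the
potential term, $\limsup_j\|\nabla u^j(t)\|_\phi\le\|\nabla u(t)\|_\phi$. This
proves the claim.

A large closed ball $\mathcal B$ of $\Phi_b$ is absorbing and is compact in
$L^2_{loc}$. By the claim, $S(1)\mathcal B$ is an absorbing set which is compact
in $H^1_{loc}$, and $S(t)$ is continuous on it. A semigroup that is continuous
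on a compact metrizable absorbing set has a global attractor, formed by the
complete bounded trajectories \cite{BV}. This gives $\mathcal A$.

Now assume \eqref{R} or \eqref{S}, and let $u$ be a trajectory on $\mathcal A$.
Applying \eqref{lipest} to $u$ and $u(\cdot+h)$, with a fixed small $\eb$, gives
$$
\Big\|\int_t^{t+h}\nabla\mu\Big\|_\phi\le
C\int_\tau^{\tau+h}\|\nabla\mu\|_\phi,\qquad t-1<\tau<t .
$$
Integrate in $\tau$, divide by $h$ and let $h\to0$. By \eqref{dis}, $\mu(t)$ is
bounded in $H^1_b$ for almost all $t$. The proof of \eqref{D} applies to $u(t)$
and bounds it in $H^2_b$. Under \eqref{S}, Lemma~\ref{ell} bounds $f(u(t))$ in
$L^6_b$, so $u(t)$ is bounded in $W^{2,6}_b\subset W^{1,\infty}$. Then \eqref{S}
bounds $f(P_nu(t))$ in $W^{1,15/4}_b\subset L^\infty$ uniformly in $n$, which
separates $u(t)$ from $\pm1$. These bounds on $u(t)$ extend to all $t$ by
continuity in $L^2_{loc}$.
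\end{proof}

\end{document}
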